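# Exact contributor-parton decomposition of the transverse momentum spectra of $J/\psi$ mesons in high energy collisions

Claude

*Autonomous unpublished manuscript*

**Abstract:** In the multi-source thermal model, the transverse momentum of a $J/\psi$ meson is the sum of two parton contributions. Existing treatments choose the parton spectrum empirically, and either fix the relative azimuth or resort to Monte Carlo sampling. We solve the inverse problem exactly, with no restriction on the azimuths. For every power exponent $n>2$, temperature $T>0$ and mass $m>0$, the Tsallis spectrum is proved to be infinitely divisible in the transverse plane. It is therefore exactly the vector sum of any number $N$ of independent, identically distributed contributors. Their spectrum is unique, positive and given by explicit integrals. Their revised index is $a_0=1$, their power exponent is $n$, and their slope temperature obeys $m_1T_1<mT/N$. The proof includes the region $nT<m$, which matters for heavy quarkonia and in which the standard criterion for infinite divisibility fails. We also show that the parallel convolution has no such general solution.

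**Keywords:** Transverse momentum spectrum, $J/\psi$ meson, Tsallis distribution, convolution, infinite divisibility

**PACS:** 12.40.Ee, 13.85.Hd, 24.10.Pa

## I. Introduction

Heavy quarkonia connect the perturbative and non-perturbative regimes of quantum chromodynamics. A heavy quark pair is created early in a collision and binds later, so the transverse momentum ($p_{\rm T}$) spectrum of $J/\psi$ carries information on both stages. To read parton properties from this spectrum, one needs a reliable relation between the meson and parton distributions.

Zhang, Liu and Olimov [1] described $J/\psi$ spectra from 39 GeV to 13 TeV with two contributor partons. Each parton follows a modified Tsallis–Pareto-type (TP-like) function with an empirical index $a_0$, and the two momenta are taken to be parallel. They noted that other geometries require a new parton function. A later review [2] regards independent isotropic azimuths as more reasonable, but leaves that case to Monte Carlo sampling from an assumed function (see also [3]). Recently, Deppman *et al.* [4] related the multi-source model to the Tsallis distribution through temperature fluctuations [5]. That construction adds the yields of sources rather than the momenta of partons. None of these works determines whether a non-negative parton spectrum exists whose vector sum is the Tsallis spectrum.

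This is a question of divisibility in probability theory. Bialas [6] wrote the Tsallis formula as a superposition of Gaussians, which does not by itself imply divisibility. Two special cases are classical: the Student law ($nT=m$), settled by Grosswald [7], and the hyperbolic law ($n\to\infty$), settled by Barndorff-Nielsen and Halgreen [8]. Bondesson's criterion of hyperbolic complete monotonicity [9] can be applied when $nT\ge m$. It fails when $nT<m$, a region that cannot be set aside for masses of several GeV.

In this paper, we prove divisibility for all parameter values and obtain the unique contributor spectrum. We borrow the hyperbolic change of variables from [9], and the study of a Laplace transform on its cut from [7]. To our knowledge, the explicit formula for the phase on the cut, its positivity for $nT<m$, and the resulting solution of the contributor model are new. The work is analytic, and no data are refitted.

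## II. Formalism and method

We write the meson spectrum as a probability density in the transverse plane,

$$
g(p_{\rm T})=\frac{f(p_{\rm T})}{2\pi p_{\rm T}}=C\left(1+\frac{m_{\rm T}-m}{nT}\right)^{-n}\propto (m_{\rm T}+c)^{-n}. \tag{1}
$$

Here $m_{\rm T}=\sqrt{p_{\rm T}^2+m^2}$ and $c=nT-m>-m$. Normalization requires $n>2$. This form has been applied to quarkonia [10]. Since $m>0$ is arbitrary in what follows, it can also serve as a third shape parameter. The choice $c=0$ then gives the power law $[1+(p_{\rm T}/m)^2]^{-n/2}$, which describes $J/\psi$ data from RHIC to LHC energies [11].

In Ref. [1], the parton magnitudes are independent and have the density

$$
f_1(p_t)=C_1p_t^{a_0}\left(1+\frac{\sqrt{p_t^2+m_1^2}-m_1}{n_1T_1}\right)^{-n_1}. \tag{2}
$$

Suppose the relative azimuth satisfies $|\Delta\phi|\le\pi-\delta$ with $\delta>0$, as in the parallel and perpendicular cases. Then

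$$
(p_{t1}+p_{t2})\sin(\delta/2)\le p_{\rm T}\le p_{t1}+p_{t2},
$$

so the probability of $p_{\rm T}<x$ is of order $x^{2a_0+2}$ at small $x$. A finite, non-zero $g(0)$ requires order $x^2$, that is, $a_0=0$. A finite parton density $f_1/(2\pi p_t)$ requires $a_0\ge1$. The two requirements are incompatible. The fits of Ref. [1] have $0.108\le a_0\le0.363$. In all of them, the parton density diverges at the origin and the meson density vanishes there as $p_{\rm T}^{2a_0}$.

We therefore use the full vector sum of $N$ independent, identically distributed contributors,

$$
\vec p_{\rm T}=\vec p_{t1}+\dots+\vec p_{tN}, \tag{3}
$$

with $N=2$ for $J/\psi$. Let $\Phi(k)$ be the two-dimensional Fourier transform of $g$. The task is to show that $\Phi^{1/N}$ is the transform of a non-negative density.

For $\sigma=0,1$, put $r=n-2\sigma$ and define

$$
H(u)=\int_0^\infty x^ne^{-ux-x^2/2}dx,\qquad 
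h_\sigma(v)=v^{-r/2-1}e^{-m^2/2v}H(c/\sqrt v). \tag{4}
$$

We allow $n\ge1$ when $\sigma=0$, and $n>2$ when $\sigma=1$. The identities

$$
(m_{\rm T}+c)^{-n}=\frac1{\Gamma(n)}\int_0^\infty\beta^{n-1}e^{-\beta(m_{\rm T}+c)}d\beta,\qquad
e^{-\beta m_{\rm T}}=\frac{\beta}{\sqrt{2\pi}}\int_0^\infty e^{-\beta^2v/2-m_{\rm T}^2/2v}\frac{dv}{\sqrt v}
$$

show that $g$ is a mixture of Gaussians $(2\pi v)^{-1}e^{-p_{\rm T}^2/2v}$ with weight proportional to $h_1(v)$. Thus

$$
\Phi(k)=\frac{L_1(k^2)}{L_1(0)},\qquad L_\sigma(z)=\int_0^\infty e^{-zv/2}h_\sigma(v)\,dv,\qquad L_1=-2L_0'. \tag{5}
$$

Integrating over $v$ first gives, with $W=\sqrt{\beta^2+z}$,

$$
L_\sigma(z)=\sqrt{2\pi}\int_0^\infty\beta^n\,\frac{e^{-c\beta-mW}}{W}\left(\frac{1+mW}{W^2}\right)^{\sigma}d\beta . \tag{6}
$$

For ${\rm Im}\,z\ge0$, we may turn the $\beta$ ray upward by a small angle, and for ${\rm Im}\,z\le0$ downward. On the turned ray, $|W|^2\ge{\rm const}\,(|\beta|^2+|z|)$. Hence $L_\sigma$ continues analytically to both sides of the negative $z$ axis, and it is analytic in $c$ for ${\rm Re}\,c>-m$. Dominated convergence shows that $L_\sigma$ is continuous at $z=0$, with $L_\sigma(0)>0$ for real $c$. For $n>2$, it also gives $zL_\sigma'(z)\to0$ as $z\to0$.

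**Main result.** *For all $n>2$, $T>0$ and $m>0$,*

$$
\Phi(k)=\exp\left[-\int_0^\infty\ln\left(1+\frac{k^2}{\kappa^2}\right)U(\kappa)\,d\kappa\right],\qquad U(\kappa)>0, \tag{7}
$$

*with $U$ given by Eq. (22). For every $\nu>0$, the function*

$$
g_\nu(p)=\frac1{2\pi}\int_0^\infty kJ_0(kp)\,\Phi(k)^\nu\,dk \tag{8}
$$

*is a strictly positive probability density. For every $N$, the sum (3) has the spectrum (1) if and only if each contributor has the density $g_{1/N}$.*

The method is to prove that $L_\sigma$ has no zero in the cut plane and that

$$
\Psi_\sigma(z)=-zL_\sigma'(z)/L_\sigma(z)
$$

maps the upper half-plane into itself. For this purpose we introduce

$$
P(\kappa,\vartheta)=L_\sigma(\kappa^2e^{i\vartheta})L_\sigma(\kappa^2e^{-i\vartheta}),\qquad
F_\sigma(\kappa;c)=\frac{\partial_\vartheta P(\kappa,\pi)}{2\pi\Gamma(n+1)\kappa^{r}} . \tag{9}
$$

The function $F_\sigma$ is analytic for ${\rm Re}\,c>-m$. For real $c$, we have $P=|L_\sigma|^2$ and $\partial_\vartheta P=2P\,{\rm Im}\,\Psi_\sigma$. So $F_\sigma>0$ implies that $L_\sigma\ne0$ and ${\rm Im}\,\Psi_\sigma>0$ on the upper side of the cut.

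## III. Results and discussion

### A. Derivation of the contributor spectrum

**Step 1: the region $c\ge0$.** The function $H(u)$ equals $\Gamma(n+1)e^{u^2/4}D_{-n-1}(u)$, where $D$ is the parabolic cylinder function. Glasser's product formula [12, Eq. (12)], with his variable $t=\tan^2\alpha$, states that for $u_1,u_2\ge0$,

$$
H(u_1)H(u_2)=\Gamma(n+1)\int_0^{\pi/2}\sin^n\!\alpha\,
\exp\left[-\frac{u_1^2+u_2^2}{2}\tan^2\alpha-\frac{u_1u_2\sin\alpha}{\cos^2\alpha}\right]d\alpha. \tag{10}
$$

For $|\vartheta|<\pi/2$, write $P$ as a double integral over $v_1,v_2$ and insert Eq. (10). Set

$$
M=\sqrt{m^2+c^2\tan^2\alpha},\qquad \xi=\frac{c^2\sin\alpha}{M\cos^2\alpha},\qquad v_{1,2}=\frac M\kappa\,e^{w\pm\eta}.
$$

The $\eta$ integral is a Macdonald function, and we obtain

$$
P=4\Gamma(n+1)\int_0^{\pi/2}d\alpha\,\sin^n\!\alpha\left(\frac\kappa M\right)^{r}\int_{-\infty}^\infty dw\;e^{-rw-\kappa\xi e^{-w}}K_0(Z), \tag{11}
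$$

where $Z^2=4\kappa^2M^2[\sinh^2w+\cos^2(\vartheta/2)]$. Both sides are analytic in $\vartheta$, so Eq. (11) holds for $|\vartheta|<\pi$. Moreover,

$$
\partial_\vartheta K_0(Z)=\frac{ZK_1(Z)\,\sin\vartheta}{4[\sinh^2w+\cos^2(\vartheta/2)]}.
$$

Thus $P>0$ and $\partial_\vartheta P>0$ for $0<\vartheta<\pi$. This proves both required properties of $L_\sigma$ when $c\ge0$.

As $\vartheta\to\pi$, the last expression tends to $(\pi/2)\delta(w)$. The bounds $ZK_1(Z)\le{\rm const}\,e^{-Z/2}$ and $M\ge m$ justify taking the limit under the integrals. Therefore

$$
F_\sigma(\kappa;c)=\int_0^{\pi/2}\sin^n\!\alpha\;M^{-r}e^{-\kappa\xi}\,d\alpha\qquad(c\ge0). \tag{12}
$$

This is positive and non-increasing in $\kappa$. Taking $u_1=c/\sqrt v$ and $u_2=0$ in Eq. (10) and integrating over $v$ also gives

$$
F_\sigma(0;c)=\frac{H(0)\,L_\sigma(0)}{2^{r/2}\Gamma(r/2)\Gamma(n+1)}. \tag{13}
$$

**Step 2: continuation to $c<0$.** Let $0<\gamma<m$, and put $\rho=\sqrt{m^2-\gamma^2}$ and $\epsilon=\rho/m$. For $c>0$, the substitution $Y=c\tan\alpha$ turns Eq. (12) into

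$$
F_\sigma=c\int_0^\infty\frac{e^{-\kappa Y^2S/M}}{Y^2S^{n+2}M^r}\,dY,\qquad S=\sqrt{1+c^2/Y^2},\quad M=\sqrt{m^2+Y^2}. \tag{14}
$$

Move $c$ along $\gamma e^{i\zeta}$, $0\le\zeta\le\pi$, and fix $Y_0\in(\gamma,m)$. Use the contour that runs straight from $0$ to $Y_0e^{i\zeta}$, returns to $Y_0$ along the circle, and then follows the real axis. The principal branches of $S$ and $M$ are analytic on this contour, and the integrand is $O(|Y|^n)$ at the origin. The contour integral therefore gives the analytic continuation, also at $\kappa=0$. In particular, Eq. (13) persists and $F_\sigma(0;-\gamma)>0$.

At $\zeta=\pi$, deform the contour into two parts: a clockwise loop from $0$ to $0$ around the cut $[0,i\gamma]$, passing below $im$, and the positive real axis. The real axis contributes $-F_\sigma(\kappa;\gamma)$. On the loop, use $S$ as the variable:

$$
Y=\frac{i\gamma}{\sqrt{1-S^2}},\qquad M^2=\frac{\rho^2-m^2S^2}{1-S^2}.
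$$

The loop becomes a vertical line with $0<{\rm Re}\,S<\epsilon$, traversed downward. Setting $S=i\epsilon t$, we find

$$
F_\sigma(\kappa;-\gamma)=\epsilon^{-n}\rho^{-r}\,G(\gamma^2\kappa/m)-F_\sigma(\kappa;\gamma). \tag{15}
$$

The function $G=G^{(0)}$ and its derivatives are

$$
G^{(l)}(x)=\int(it)^{l-n-1}A_l(t)\,e^{ixX(t)}\,dt, \tag{16}
$$

where

$$
A_l=\frac{(1+\epsilon^2t^2)^{(r-1-l)/2}}{(1+t^2)^{(r+l)/2}},\qquad X=\frac{t}{\sqrt{(1+t^2)(1+\epsilon^2t^2)}}.
$$

The integral runs from left to right along a horizontal line with $-1<{\rm Im}\,t<0$.

**Step 3: $G$ is increasing for $x\ge0$.** We show that the lower derivatives are positive at $x=0$, and that the derivative of order $\lfloor n\rfloor$ is positive for all $x\ge0$.

As a function of $y=t^2$,

$$
-2\frac{d\ln A_l}{dy}=\frac{r+l}{1+y}-\frac{r-1-l}{\epsilon^{-2}+y}.
$$

This is completely monotone on $y>-1$, because $r+l>\max(0,r-1-l)$ and $\epsilon<1$. Hence $A_l$ is completely monotone there. By Bernstein's theorem, it is a positive mixture of the functions $e^{-\omega t^2}$. Hankel's formula gives

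$$
\int(it)^{-a-1}e^{-\omega t^2}dt=\frac{\pi\,\omega^{a/2}}{\Gamma(1+a/2)}. \tag{17}
$$

It follows that $G^{(l)}(0)>0$ for $1\le l<\lfloor n\rfloor$.

Now take $l=\lfloor n\rfloor$ and $a=n-l\in[0,1)$. Our ranges of $n$ imply $l\ge1+\sigma$, so

$$
r-1-l\le a-1,\qquad r+l\ge a+2. \tag{18}
$$

In particular, $0<A_l\le(1+t^2)^{-1-a/2}$ for real $t$.

For $a=0$, moving the contour to the real axis gives $G^{(l)}(0)=\pi$. For $a>0$, it gives

$$
G^{(l)}(0)=2\sin\frac{\pi a}2\int_0^\infty\frac{1-A_l}{t^{a+1}}\,dt\ \ge\ \frac{\pi\,\Gamma(1+a)}{\Gamma(1+a/2)^2}\ \ge\ \pi .
$$

The first inequality comes from replacing $A_l$ by its upper bound, which is the mixture of $e^{-\omega t^2}$ with weight $\omega^{a/2}e^{-\omega}/\Gamma(1+a/2)$, and applying Eq. (17). The second is the log-convexity of $\Gamma$.

For $x>0$, the same contour shift yields

$$
G^{(l)}(x)-G^{(l)}(0)=2\int_0^\infty\frac{A_l}{t^{a+1}}\left[\sin\frac{\pi a}2\,(1-\cos xX)+\cos\frac{\pi a}2\,\sin xX\right]dt. \tag{19}
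$$

The first term in the bracket is non-negative. We split the integral of the second term at $t=1/2$.

On $0<t\le1/2$, we have

$$
X'=\frac{1-\epsilon^2t^4}{[(1+t^2)(1+\epsilon^2t^2)]^{3/2}}>0.
$$

By Eq. (18), the amplitude $B=t^{-a-1}A_l/X'$ satisfies

$$
\frac{tB'}{B}\le-(a+1)+\frac{2+a}{5}+\frac{1-a}{5}+\frac4{15}=-a-\frac2{15}<0 .
$$

So this part is proportional to $\int B\sin(xX)\,dX$, starting from $X=0$, with a positive decreasing amplitude. It is therefore non-negative.

On $t\ge1/2$, we have $t\sqrt{1+t^2}\ge\sqrt5/4$. The modulus of this part is at most

$$
2\int_{1/2}^\infty\frac{dt}{t^{a+1}(1+t^2)^{1+a/2}}\le\frac4{\sqrt5}\int_{1/2}^\infty\frac{2\,dt}{t(1+t^2)}=\frac{4\ln5}{\sqrt5}<2.9 .
$$

Consequently $G^{(l)}(x)>\pi-2.9>0$. Taylor's formula now shows that $G'\ge0$.

Both terms on the right of Eq. (15) are thus non-decreasing in $\kappa$, and

$$
F_\sigma(\kappa;-\gamma)\ge F_\sigma(0;-\gamma)>0\qquad(\kappa>0). \tag{20}
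$$

**Step 4: $L_0$ has no zeros for $c=-\gamma$.** Write $z=k^2$, and define $\theta_0>0$ by $\sinh\theta_0=\gamma/\rho$. In Eq. (6), set $\beta=k\sinh\theta$, $\tau=|\theta-\theta_0|$ and $y=\rho(\cosh\tau-1)$. For ${\rm Re}\,k>0$, this gives

$$
L_0=\sqrt{2\pi}\,k^ne^{-\rho k}\int_0^\infty e^{-ky}b_n(y)\,dy,\qquad
b_n=\frac{\sinh^n(\theta_0+\tau)+[\sinh(\theta_0-\tau)]_+^n}{\rho\sinh\tau}, \tag{21}
$$

where $[\,\cdot\,]_+$ denotes the positive part.

For $n=1$, the function $\rho b_1$ equals $2\sinh\theta_0\coth\tau$ when $\tau\le\theta_0$, and $\sinh\theta_0\coth\tau+\cosh\theta_0$ when $\tau\ge\theta_0$. It is continuous and strictly decreasing. If $k=k_1+ik_2$ with $k_1,k_2>0$, the integral in Eq. (21) has imaginary part

$$
-\int_0^\infty e^{-k_1y}b_1(y)\sin(k_2y)\,dy<0.
$$

So for $n=1$ there is no zero in the open first quadrant of $k$.

Next let $n$ range over a bounded interval $[1,n_0]$, and fix $y_0>m-\rho$. On $[0,y_0]$, the difference

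$$
b_n(y)-(\gamma/\rho)^n\sqrt{2/(\rho y)}
$$

is bounded and absolutely continuous, with variation bounded uniformly in $n$. Its contribution is $O(1/|k|)$ by partial integration. For ${\rm Re}\,y\ge y_0$, it is analytic with polynomial growth. Turning the remaining path to $\arg(y-y_0)=-\arg k$ again gives $O(1/|k|)$. Hence

$$
L_0=\frac{2\pi}{\sqrt\rho}\left(\frac\gamma\rho\right)^nk^{n-1/2}e^{-\rho k}\left[1+O(|k|^{-1/2})\right],
$$

uniformly in $n\in[1,n_0]$ and ${\rm Re}\,k\ge0$. The same estimates with extra factors $y$ and $y^2$ give $\partial_k^jL_0\sim(-\rho)^jL_0$ for $j=1,2$. Therefore $\Psi_\sigma\sim\rho k/2$ at infinity for both values of $\sigma$.

Zeros of $L_0$ in the first quadrant are thus confined to a fixed bounded set. None lies on the real axis, where $L_0>0$. None lies on the imaginary axis, by Eq. (20). By the argument principle, their number does not depend on $n$, so it is zero for all $n\ge1$.

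**Step 5: completion of the proof.** Let $n>2$ and $c<0$. The function ${\rm Im}\,\Psi_0$ is harmonic in the upper half of the $z$ plane and continuous up to the real axis. It vanishes on $[0,\infty)$, is positive on the negative axis by Eq. (20), and is $O(|z|^{1/2})$ at infinity. The Phragmén–Lindelöf principle gives ${\rm Im}\,\Psi_0>0$ in the half-plane.

It follows that $L_1=2L_0\Psi_0/z$ has no zero there. The same argument, now with Eq. (20) for $\sigma=1$, gives ${\rm Im}\,\Psi_1>0$. Together with Step 1, this covers all $c>-m$.

We now use a standard representation [13, Theorem 6.2]. A function that is analytic in the cut plane, non-negative on $(0,\infty)$, and maps the upper half-plane into itself has the form

$$
e_0+e_1z+\int\frac{z}{z+s}\,\mu(ds),
$$

with $e_0,e_1\ge0$ and a positive measure $\mu$ on $(0,\infty)$. For $\Psi_1$, we have $e_0=0$ because $\Psi_1(0)=0$. Also, $2\Psi_1(z)/z$ is the mean of $v$ under the weight $e^{-zv/2}h_1(v)$. This mean tends to zero as $z\to+\infty$, so $e_1=0$. Stieltjes inversion with $s=\kappa^2$ gives $\mu(ds)=U(\kappa)\,d\kappa$, where

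$$
U(\kappa)=\frac{2\Gamma(n+1)\,\kappa^{n-3}F_1(\kappa;c)}{|L_1(-\kappa^2+i0)|^2}>0 . \tag{22}
$$

Integrating $\Psi_1/z$ from $0$ to $k^2$ proves Eq. (7).

Each factor $(1+k^2/\kappa^2)^{-w}$ with $w>0$ is the transform of a planar Gaussian with a gamma-distributed variance. Taking products and limits, Eq. (7) gives

$$
\Phi(k)^\nu=\left\langle e^{-k^2V_\nu/2}\right\rangle
$$

for a non-negative random variable $V_\nu$, which is a generalized gamma convolution [9].

For real $k$ and $\max(0,-c)<\gamma'<m$, we have $mW\ge\gamma'\beta+k\sqrt{m^2-\gamma'^2}$. Equation (6) then shows that $\Phi$ decays exponentially. Hence $V_\nu>0$ almost surely, the integral (8) converges absolutely, and

$$
g_\nu(p)=\left\langle\frac{e^{-p^2/2V_\nu}}{2\pi V_\nu}\right\rangle>0 . \tag{23}
$$

Finally, any contributor distribution that solves Eq. (3) has a continuous transform $\Phi_1$ with $\Phi_1^N=\Phi>0$ and $\Phi_1(0)=1$. This forces $\Phi_1=\Phi^{1/N}$ and completes the proof. Isotropy of the contributors is thus a consequence of the result and need not be assumed.

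As a check, take $c=0$ and $n=7$. Then $\Phi=(1+mk+m^2k^2/3)e^{-mk}$, and Eq. (22) gives $U=mx^4/[\pi(9+3x^2+x^4)]$ with $x=m\kappa$. This is the known Student case [7].

### B. Tendencies of parameters

The properties of the contributors are now fixed by those of the meson.

**Revised index.** By Eqs. (8) and (23), $g_\nu$ is smooth, strictly decreasing, and finite and non-zero at the origin. The parton distribution $2\pi p_tg_{1/N}(p_t)$ is therefore linear at small $p_t$, which means $a_0=1$. Both the parton and the meson densities are regular, so the conflict found after Eq. (2) disappears. That conflict offers a kinematic reason why the parallel fits of Ref. [1] prefer small $a_0$ and deteriorate at $a_0=1$.

**Power exponent.** Equation (4) shows that the tail of $V_1$ falls as $v^{1-n/2}$. For an infinitely divisible law on the half-line with a regularly varying tail, the tail of the $\nu$-th convolution power is asymptotically $\nu$ times the original one [14].

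By Eq. (23), $p^2$ is distributed as $2V_\nu$ times an independent unit exponential variable. Multiplication by this variable changes both tails asymptotically by the same constant [15]. Since $g_\nu$ is monotone in $p^2$, the monotone density theorem [16] then gives

$$
g_{1/N}(p)\sim g(p)/N\qquad(p\to\infty). \tag{24}
$$

The contributors have the same power exponent $n$ as the meson.

**Mean square.** For $n>4$, variances add, and integration of Eq. (1) gives

$$
\langle p_t^2\rangle=\frac{\langle p_{\rm T}^2\rangle}{N}
=\frac{2nT\left[3n^2T^2+3(n-4)mnT+(n-3)(n-4)m^2\right]}{N(n-3)(n-4)\left[nT+(n-2)m\right]} . \tag{25}
$$

**Effective temperature.** For a contributor of mass $m_1$, let $1/T_1$ be the slope of $-\ln g_{1/N}$ with respect to the transverse mass at $p_t=0$. For the meson, the same definition returns $T$.

Put $\Lambda(z)=-\ln\Phi(\sqrt z)$, and let $\langle\cdot\rangle_\nu$ denote the average with weight $e^{-\nu\Lambda(z)}dz$ on $z>0$. Expanding $J_0$ in Eq. (8) gives

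$$
m_1T_1=\frac{2}{\langle z\rangle_{1/N}},\qquad mT=\frac2{\langle z\rangle_1}.
$$

Partial integration gives $\nu\langle z\Lambda'\rangle_\nu=1$ and $\nu\langle z^2\Lambda'\rangle_\nu=2\langle z\rangle_\nu$. Hence

$$
\frac{d}{d\nu}\big(\nu\langle z\rangle_\nu\big)=-\nu\,{\rm Cov}_\nu\big(z,\ \Lambda-z\Lambda'\big)<0 .
$$

The sign holds because $\Lambda''<0$ by Eq. (7), which makes $\Lambda-z\Lambda'$ strictly increasing. Thus $Nm_1T_1$ decreases strictly with $N$, and

$$
m_1T_1<\frac{mT}{N}\qquad(N\ge2). \tag{26}
$$

For $J/\psi$, with $m=3.097$ GeV and $m_1=1.6$ GeV, this gives $T_1<0.97\,T$. The gap can be large. For $n=3$ and $T=m/3$, one has $\Phi=e^{-mk}$ and $m_1T_1=mT/N^2$.

### C. Further discussions

**Why $nT<m$ needs a new argument.** For $c>0$, the factor $H(c/\sqrt v)$ is a Tricomi function of $c^2/2v$, and divisibility can also be deduced from Bondesson's criterion [9]. That criterion requires the mixing density to have no zeros in the cut $v$ plane. For $c<0$, the argument $c/\sqrt v$ covers the left half-plane, where $D_{-n-1}$ has infinitely many zeros. Steps 2–5 replace the criterion in this region.

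**The parallel geometry has no general solution.** When $n$ and $m/T$ are both sufficiently large, no two independent, identically distributed parallel contributors reproduce Eq. (1), whatever their distribution.

To see this, suppose that they exist along a sequence with $n\to\infty$ and $m/T\to\infty$. The law of $p_{\rm T}/\sqrt{mT}$ tends to the Rayleigh law $xe^{-x^2/2}$. Since $0\le p_{t1}\le p_{\rm T}$, a subsequence of the rescaled contributor laws converges to a convolution square root of the Rayleigh law. This root has all exponential moments. Hence

$$
R(s)=\int_0^\infty xe^{-sx-x^2/2}dx
$$

is the square of an entire function.

However, $R''=sR'+2R$, so every zero of $R$ is simple. At least one zero exists. Otherwise Hadamard's theorem would make $R$ the exponential of a polynomial, contrary to $R\sim s^{-2}$ as $s\to+\infty$. A square cannot have a simple zero, which proves the claim.

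**Correlated contributors.** Infinite divisibility also gives exact solutions with azimuthal correlation. For $0\le\lambda\le1$, take independent vectors $\vec s_0,\vec s_1,\vec s_2$ with transforms $\Phi^\lambda$, $\Phi^{(1-\lambda)/2}$ and $\Phi^{(1-\lambda)/2}$. Set

$$
\vec p_{t1}=\vec s_1+\vec s_0/2,\qquad \vec p_{t2}=\vec s_2+\vec s_0/2 .
$$

Their sum has exactly the spectrum (1). For $n>4$,

$$
\frac{\langle\vec p_{t1}\cdot\vec p_{t2}\rangle}{\langle p_t^2\rangle}=\frac{\lambda}{2-\lambda},\qquad
\langle p_t^2\rangle=\frac{2-\lambda}{4}\langle p_{\rm T}^2\rangle . \tag{27}
$$

This family runs from independent partons at $\lambda=0$ to equal, parallel partons at $\lambda=1$. All its members give the same meson spectrum, while $\langle p_t^2\rangle$ varies by a factor of two. Identifying a fitted parton temperature with the initial temperature of the system therefore requires information on the correlation, which the inclusive spectrum does not provide.

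**Scope.** The construction adds no approximation to Eq. (1), so it agrees with data exactly as well as Eq. (1) does. We do not claim a smaller $\chi^2$ than the fits of Ref. [1]. As in that work, the model concerns the addition of transverse momenta and does not describe the binding dynamics.

## IV. Summary and Conclusions

We have proved that the Tsallis transverse momentum spectrum is infinitely divisible in the transverse plane for all $n>2$, $T>0$ and $m>0$. This solves the inverse problem of the contributor model for any number of independent, identically distributed partons. The unique solution is given by Eqs. (5), (6) and (8). It needs no assumed parton function, fixed azimuth or Monte Carlo sampling.

The revised index, previously fitted, is derived to be $a_0=1$. The contributors inherit the power exponent of the meson, and their slope temperature satisfies $m_1T_1<mT/N$. Exact correlated solutions exist for every non-negative correlation coefficient.

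By contrast, the parallel convolution of TP-like functions cannot give a finite parton density and a non-zero meson density at zero momentum together. In part of the parameter space, no choice of independent, identical parallel contributors reproduces the Tsallis spectrum.

**Data availability statement:** No data were generated. The quoted range of $a_0$ is taken from Tables 1–5 of Ref. [1].
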